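\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cx}{\le_{\mathrm{cx}}}
\newcommand{\dto}{\overset{d}{\to}}
\allowdisplaybreaks

\title{Additive functionals of $d$-ary increasing trees:\\ the exact condition on the toll distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An additive tree functional is the sum of a toll function $f$ over all fringe subtrees. Ralaivaosaona and Wagner proved a central limit theorem for such functionals of a random $d$-ary increasing tree $T_n$ when $f$ is bounded and decays on average. We determine the weakest hypothesis on the distributions of $f(T_1),f(T_2),\ldots$ that guarantees a central limit theorem on the scale $\sqrt n$. It consists of four explicit conditions. If one of them fails, then permuting the values of $f$ among trees of equal size produces a functional with no limit law on this scale. The criterion is new even for binary search trees, where it strictly extends a theorem of Holmgren and Janson. We also treat recursive trees and generalised plane-oriented recursive trees (GPORTs).
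\end{abstract}

\section{Introduction}

Let $f$ be a real function on labelled rooted trees that depends on the labels only through their relative order. The \emph{additive functional} with \emph{toll function} $f$ is defined by
\[
F(T)=\sum_j F(B_j)+f(T),
\]
where the $B_j$ are the branches of $T$. Equivalently, $F(T)$ is the sum of $f$ over the \emph{fringe subtrees} of $T$, each of which consists of a vertex together with its descendants. Familiar examples are the number of leaves, the path length, the independence number and the logarithm of the number of automorphisms.

We consider \emph{increasing trees}, whose labels increase away from the root \cite{BFS}. Three families of random increasing trees can be grown by attaching the vertices $2,3,\ldots$ one at a time \cite{PP}. We describe them by a common parameter $\theta\in(-1,1]$.
\begin{itemize}
\item In a \emph{$d$-ary increasing tree} ($d\ge2$), each vertex has $d$ slots for children, and the new vertex occupies a uniformly chosen free slot. Here $\theta=1/(d-1)$. The case $d=2$ is equivalent to binary search trees.
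\item In a \emph{recursive tree}, the parent is chosen uniformly and children are unordered. Here $\theta=0$.
\item In a \emph{GPORT} with parameter $\alpha>0$, the parent is chosen with probability proportional to its outdegree plus $\alpha$, and the position among its children is uniform. Here $\theta=-1/(\alpha+1)$. For $\alpha=1$ one speaks of PORTs.
\end{itemize}
We write $T_n$ for the tree with $n$ vertices. It is uniformly distributed for $d$-ary increasing trees, recursive trees and PORTs, which we call the \emph{uniform families}.

Two general central limit theorems are closest to ours. Building on work of Devroye \cite{Dev}, Holmgren and Janson \cite{HJ} showed for binary search trees and recursive trees that $(F(T_n)-\E F(T_n))/\sqrt n$ has a normal limit if
\begin{equation}\label{eq:HJ}
\sum_{k\ge1}\frac{\sqrt{\Var f(T_k)}}{k^{3/2}}<\infty,\qquad \Var f(T_n)=o(n),\qquad \sum_{k\ge1}\frac{(\E f(T_k))^2}{k^2}<\infty .
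\end{equation}
Their proof uses representations specific to those two models. Ralaivaosaona and Wagner \cite{RW16,RW19} covered all $d$-ary increasing trees and GPORTs under the stronger assumptions
\begin{equation}\label{eq:RW}
f\text{ is bounded},\qquad \sum_{k\ge1}\frac{\E|f(T_k)|}{k}<\infty,\qquad \E|f(T_n)|\to0 .
\end{equation}
Counts of fringe subtrees are treated in \cite{Fuchs,HJS}. More recent results include central limit theorems for Crump--Mode--Jagers processes at a given time, with characteristics that depend on boundedly many generations \cite{IKM,BC}, and laws of large numbers for split trees \cite{HIJ}.

Both \eqref{eq:HJ} and \eqref{eq:RW} involve only the distributions of the variables $f(T_k)$. In this paper we find the weakest possible hypothesis of this kind. It is expressed through quantile functions, in the spirit of the optimal condition of Doukhan, Massart and Rio \cite{DMR} for mixing sequences.

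We split the toll function into its mean and a centred part, and we approximate it by truncations, as was done in \cite{HJ,Jan,RW16}. The main new step is a variance estimate that is sharp up to a constant factor. The upper bound comes from dominating $F(T_n)$, in the convex order, by a normal variable with random variance. The lower bound comes from coupling $F(T_n)$ with random walks.

\section{The general central limit theorem}

For a random variable $X$ and $u>0$, let
\[
X^*(u)=\inf\{t\ge0:\P(|X|>t)\le u\}.
\]
This function is nonincreasing and vanishes for $u\ge1$. On $(0,1)$ it has the same distribution as $|X|$. Given a toll function $f$, we write $f_k^*$ for $(f(T_k)-\E f(T_k))^*$. Our conditions are the following.
\begin{itemize}
\item[(D1)] $\displaystyle N_1(f):=\Big(\sum_{k\ge1}\frac{\E (f(T_k)^2)}{k^2}\Big)^{1/2}<\infty$.
\item[(D2)] $\displaystyle N_2(f):=\sum_{k\ge1}\frac1{k^{3/2}}\int_0^1 f_k^*(u)\sqrt{\log(e/u)}\,du<\infty$.
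\item[(D3)] $\displaystyle N_3(f):=\Big(\int_0^1\Psi_f(u)^2\,du\Big)^{1/2}<\infty$, where $\displaystyle\Psi_f(u)=\sum_{k\ge1}\frac{f_k^*(ku)}{k}$.
\item[(D4)] $f(T_n)/\sqrt n\to0$ in probability.
\end{itemize}
We put $N(f)=N_1(f)+N_2(f)+N_3(f)$. Informally, (D2) limits how much the tolls can amplify the Gaussian fluctuations of the branches, and (D3) limits how much they can amplify rare large values.

A toll function $g$ is a \emph{rearrangement} of $f$ if $g(T_k)$ and $f(T_k)$ have the same distribution for every $k$. In a uniform family, this means that $g$ arises by permuting the values of $f$ among the trees of each size. We denote its additive functional by $G$. We also write $f_{\le K}(T)=f(T)\one\{|T|\le K\}$, with additive functional $F_{\le K}$. The law $\mathcal N(0,0)$ is the point mass at $0$.

\begin{theo}\label{thm:main}
Let $T_n$ be a uniformly random $d$-ary increasing tree with $n$ vertices, and let $f$ be any toll function.
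\begin{itemize}
\item[(a)] If $f$ satisfies (D1)--(D4), then
\[
\frac{F(T_n)-\mu n}{\sqrt n}\dto\mathcal N(0,\sigma^2),
\]
with the finite constants
\[
\mu=\sum_{k\ge1}\frac{(1+\theta)\,\E f(T_k)}{(k+\theta)(k+1+\theta)},\qquad
\sigma^2=\lim_{K\to\infty}\lim_{n\to\infty}\frac{\Var F_{\le K}(T_n)}{n}.
\]
In this case, the estimates $\E F(T_n)=\mu n+o(\sqrt n)$ and $\Var F(T_n)=\sigma^2n+o(n)$ both hold if and only if $\E (f(T_n)^2)=o(n)$.
\item[(b)] Conversely, suppose that for every rearrangement $g$ of $f$ there is a constant $\mu_g$ such that $(G(T_n)-\mu_gn)/\sqrt n$ converges in distribution, to any limit. Then $f$ satisfies (D1)--(D4).
\end{itemize}
\end{theo}

The four conditions are invariant under rearrangement. So they hold \emph{if and only if} all rearrangements of $f$ satisfy the central limit theorem, and every hypothesis on the distributions of the $f(T_k)$ that guarantees the convergence in (a) implies them. Part (b) assumes nothing about moments. We show in Section~\ref{sec:app} that none of the four conditions follows from the other three.

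\begin{rem}\label{rem:HJ}
The Cauchy--Schwarz and Minkowski inequalities give
\[
N_2(f)+N_3(f)\le(\sqrt2+1)\sum_{k\ge1} k^{-3/2}\sqrt{\Var f(T_k)}.
\]
Hence \eqref{eq:HJ} implies (D1)--(D3), and Proposition~\ref{prop:clt} below yields the theorem of Holmgren and Janson for all our families. In particular, all conclusions of (a) hold if $\E (f(T_n)^2)=O(n/\log^{2+\varepsilon}n)$ for some $\varepsilon>0$. This covers \eqref{eq:RW}, and the finer estimate for the mean in \cite{RW16} follows from \eqref{eq:mean2} below.
\end{rem}

\begin{rem}
An individual toll function can satisfy a limit theorem through cancellation although the conditions fail. An example is an $F$ that vanishes on all but one tree of each size and grows fast enough on the exceptional trees. As in \cite{HJ,RW16}, the constant $\sigma$ may be zero. The inner limit in its definition is given by an explicit formula in \cite{RW16,RW19}.
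\end{rem}

When trees of equal size have unequal probabilities, their tolls cannot be permuted freely. We then give each vertex $v$ two marks $U_v,U'_v$, all independent and uniform on $(0,1)$. A \emph{randomised rearrangement} of $f$ is a measurable function $g$ of marked trees such that $g(T_k)$ is distributed as $f(T_k)$ for all $k$. Its functional $G$ is the sum of $g$ over the marked fringe subtrees.

\begin{theo}\label{thm:gport}
Part (a) of Theorem~\ref{thm:main} holds for recursive trees and for GPORTs with any $\alpha>0$. Part (b) holds as stated for recursive trees and PORTs. It holds for all GPORTs if its hypothesis is imposed on all randomised rearrangements.
\end{theo}

\section{Preliminaries}

From now on, $T_n$ belongs to any one of the families. The letters $c,C,C_1$ denote positive constants that depend only on the family, and $c,C$ may change from line to line. We write $Z$ for a standard normal variable independent of everything else.

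\subsection{Fringe subtrees}

Give a vertex of outdegree $j$ the weight $1+\theta-\theta j$. A fringe subtree with $k$ vertices then has total weight $k+\theta$. In each family, the parent of a new vertex is chosen with probability proportional to its weight.

The probability of a tree is proportional to a product of factors that depend only on the outdegrees. This gives the \emph{branching property}: conditionally on their label sets, the branches of $T_n$ are independent, and a branch of size $k$ is distributed as $T_k$. The property can be iterated down the tree. Put
\[
\pi_k=\frac{1+\theta}{(k+\theta)(k+1+\theta)},\qquad\text{so that}\qquad \sum_{k\ge n}\pi_k=\frac{1+\theta}{n+\theta},\qquad \frac c{k^2}\le\pi_k\le\frac C{k^2},
\]
and let $S_n(f)=F(T_n)-f(T_n)$ be the contribution of the non-root vertices. The following formula is known (see \cite{Fuchs,RW16}); we include its short proof.

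\begin{lemma}\label{lem:mean}
For $k<n$, the expected number of fringe subtrees of size $k$ in $T_n$ is $(n+\theta)\pi_k$. Consequently,
\begin{equation}\label{eq:mean}
\E S_n(f)=(n+\theta)\sum_{k<n}\pi_k\,\E f(T_k).
\end{equation}
If $x_n=\E\sum_jx_{|B_j|}+y_n$ for all $n\ge1$, where the $B_j$ are the branches of $T_n$, then
\begin{equation}\label{eq:transfer}
x_n=y_n+(n+\theta)\sum_{k<n}\pi_ky_k.
\end{equation}
The last statement remains true with $\ge$ in place of both equalities.
\end{lemma}

\begin{proof}
We use induction on $n$. Let $k\le n$ and add vertex $n+1$. The expected number of non-root fringe subtrees that keep size $k$ is $(n-k)\pi_k$. The expected number that newly attain size $k$ is $(k-1+\theta)\pi_{k-1}$ if $k\ge2$, and $1$ if $k=1$. In both cases it equals $(k+1+\theta)\pi_k$. The total is $(n+1+\theta)\pi_k$, as required.

The branching property now gives \eqref{eq:mean}. The recursion for $x_n$ is that of the mean of the functional with toll $y_{|T|}$, which gives \eqref{eq:transfer}. The version with inequalities follows by induction.
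\end{proof}

Fix $K$, and let $\tau_1,\tau_2,\ldots$ be the maximal fringe subtrees with at most $K$ vertices. Let $\mathcal G_K$ be the information obtained by revealing the label sets of branches from the root downwards, stopping at the $\tau_i$. Given $\mathcal G_K$, the $\tau_i$ are independent random trees of known sizes. For any sequence $(x_k)$, the sum $\sum_ix_{|\tau_i|}$ is an additive functional with the finitely supported toll function
\begin{equation}\label{eq:cut}
\Big(x_{|T|}-\sum_jx_{|B_j|}\Big)\one\{|T|\le K\}.
\end{equation}

The only limit theorem for trees that we quote is the finitely supported case of \cite{RW16,RW19} ($d$-ary increasing trees and GPORTs) and \cite{HJ} (recursive trees).

\begin{lemma}\label{lem:finite}
If $f$ has finite support, then there is $\sigma(f)\ge0$ such that $\Var F(T_n)/n\to\sigma(f)^2$ and $(F(T_n)-\E F(T_n))/\sqrt n\dto\mathcal N(0,\sigma(f)^2)$.
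\end{lemma}

As a limit of seminorms, $\sigma(\cdot)$ is a seminorm on finitely supported toll functions.

\subsection{Quantiles and the convex order}

We recall some standard facts \cite{BS,SS} about square-integrable random variables. One writes $X\cx Y$ if $\E\psi(X)\le\E\psi(Y)$ for all convex $\psi$. This order is preserved by mixtures and by sums of independent variables. For centred variables, it is equivalent to
\begin{equation}\label{eq:cx}
\E(X-t)_+\le\E(Y-t)_+\quad\text{and}\quad \E(-X-t)_+\le\E(-Y-t)_+\qquad\text{for all }t\ge0.
\end{equation}

Let $Q_X$ be the nondecreasing quantile function of $X$, and put
\[
\rho(X,Y)=\int_0^1Q_X(u)Q_Y(u)\,du,\qquad \langle X,Y\rangle=\int_0^1X^*(u)Y^*(u)\,du .
\]
These are the maxima of $\E(XY)$ and of $\E|XY|$, respectively, over all couplings. In particular, $\langle X,Y\rangle\ge\E|X|\,\E|Y|$. As a function of $Y$, the quantity $\langle X,Y\rangle$ is subadditive and is monotone in the convex order. Indeed, both properties hold for $\int_0^uY^*=\min_{t\ge0}\big(ut+\E(|Y|-t)_+\big)$, and $X^*$ is a positive mixture of indicators of intervals $(0,u)$.

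Two variables $X,Y$ are \emph{comonotone} if they are nondecreasing functions of a common variable. In that case $Q_{X+Y}=Q_X+Q_Y$, and their covariance is nonnegative.

\begin{lemma}\label{lem:sym}
If $\E X=0$ and $Y$ is symmetric, then $\langle X,Y\rangle\le4\rho(X,Y)$.
\end{lemma}

\begin{proof}
Let $m=Q_X(1/2)$ and $u<1/2$. The interval $[Q_X(u),Q_X(1-u)]$ contains $m$, and it contains $X$ with probability at least $1-2u$. Its length is therefore at least $(X-m)^*(2u)$. Also $Q_Y(1-u)=-Q_Y(u)=Y^*(2u)$ for almost all $u<1/2$. Hence $\rho(X,Y)\ge\frac12\langle X-m,Y\rangle$. Since $|m|\le\E|X-m|$, we also have
\[
\langle X,Y\rangle\le\langle X-m,Y\rangle+|m|\,\E|Y|\le2\langle X-m,Y\rangle.\qedhere
\]
\end{proof}

\section{Mean and variance}\label{sec:mv}

Under (D1), the series $\mu=\sum_k\pi_k\E f(T_k)$ converges absolutely. By \eqref{eq:mean} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:mean2}
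\E S_n(f)=\mu(n+\theta)-(n+\theta)\sum_{k\ge n}\pi_k\E f(T_k)=\mu n+o(\sqrt n).
\end{equation}
If $\E f(T_n)\to0$, the first equality gives $\E F(T_n)=\mu(n+\theta)+o(1)$.

For the variance, write $f=\bar f+\tilde f$, where $\bar f(T)=\E f(T_{|T|})$. The function $\bar f$ depends only on the size. The function $\tilde f$ is \emph{centred}, meaning that $\E\tilde f(T_k)=0$ for all $k$. We treat the two types separately.

\subsection{Toll functions that depend only on the size}

\begin{prop}\label{prop:size}
For every toll function of the form $h(|T|)$,
\begin{align}
\Var S_n(h)&\le Cn\sum_{k<n}\pi_kh(k)^2,\label{eq:size-up}\\
\sum_{k\ge1}\frac{(h(k)-h(1))^2}{k^2}&\le C\liminf_{n\to\infty}\frac{\Var S_n(h)}{n}.\label{eq:size-low}
\end{align}
\end{prop}

\begin{proof}
\emph{A martingale decomposition.} Fix $n$. For $2\le v\le t\le n$, let $s_v(t)$ be the size of the fringe subtree of $T_t$ at vertex $v$. Given $T_t$, it increases in the next step with probability $p_t(s_v(t))$, where $p_t(s)=(s+\theta)/(t+\theta)$. Let $J_v$ be the indicator of this event. Define $h_n=h$ and, backwards in $t$,
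\[
\delta_t(s)=h_{t+1}(s+1)-h_{t+1}(s),\qquad h_t(s)=h_{t+1}(s)+p_t(s)\delta_t(s)\qquad(1\le s<t).
\]
Then $M^v_t=h_t(s_v(t))$, $v\le t\le n$, is a martingale that starts at the constant $h_v(1)$ and ends at $h(s_v(n))$. Its increment is $(J_v-p_t(s))\delta_t(s)$, where $s=s_v(t)$. Summing over $v$ gives
\begin{equation}\label{eq:mart}
\Var S_n(h)=\sum_{t=2}^{n-1}\E\Var(\Gamma_t\mid T_t),\qquad \Gamma_t=\sum_{v=2}^tJ_v\delta_t(s_v(t))=\sum_{s<t}I_s\delta_t(s).
\end{equation}
Here $I_s$ indicates that vertex $t+1$ is attached within a fringe subtree of $T_t$ of size $s$.

Put $q_s=(s+\theta)\pi_s$, and note that $q_s\le2/3$. For $t>k_1>\dots>k_r$, Lemma~\ref{lem:mean} and the branching property give
\[
\E(I_{k_1}\cdots I_{k_r})=(t+\theta)\pi_{k_1}\cdot(k_1+\theta)\pi_{k_2}\cdots(k_{r-1}+\theta)\pi_{k_r}\cdot\frac{k_r+\theta}{t+\theta}=q_{k_1}\cdots q_{k_r}.
\]
So $I_1,\dots,I_{t-1}$ are independent, with means $q_s$. Lemma~\ref{lem:mean} also gives
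\begin{equation}\label{eq:incr}
\sum_{v=2}^t\E\big[(M^v_{t+1}-M^v_t)^2;\,s_v(t)=s\big]=q_s(1-p_t(s))\delta_t(s)^2=:e_t(s).
\end{equation}

\emph{The upper bound.} Split $\Gamma_t=\Gamma_t^{\le}+\Gamma_t^{>}$ according to whether $s\le t/2$ or $s>t/2$. In the first range $1-p_t(s)\ge1/3$, so
\[
\E\Var(\Gamma_t^{\le}\mid T_t)\le\Var\Gamma_t^{\le}\le3\sum_{s\le t/2}e_t(s).
\]
For $t/2<s<t$, put $x_s=(t+\theta)\pi_s$ and $y_s=|\delta_t(s)|\sqrt{p_t(s)(1-p_t(s))}$. Then $x_sy_s^2=e_t(s)$ and $\sum_sx_s\le C$. The conditional standard deviation of $\Gamma_t^>$ is at most the sum of $y_{s_v(t)}$ over all $v\ge2$ with $s_v(t)>t/2$. Any two of these fringe subtrees are nested. Hence, with all sums over $t/2<s,s'<t$,
\begin{align*}
\E\Var(\Gamma_t^{>}\mid T_t)&\le\sum_sx_sy_s^2+2\sum_{s>s'}x_s(s+\theta)\pi_{s'}y_sy_{s'}\\
&\le\sum_sx_sy_s^2+\Big(\sum_sx_sy_s\Big)^2\le C\sum_se_t(s).
\end{align*}
By \eqref{eq:mart} and \eqref{eq:incr}, we obtain $\Var S_n(h)\le C\sum_{v=2}^n\Var h(s_v(n))\le C\,\E S_n(h^2)$. This proves \eqref{eq:size-up}.

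\emph{The lower bound.} Fix $L$. Given $T_t$, choose the attachment point twice, independently, and let $\Gamma_t,\Gamma_t'$ be the two resulting values. Let $B$ be the branch rooted at vertex $2$. Let $\mathcal E$ be the event that $|B|>L$, the first point lies in $B$, and the second does not. The size of $B$ follows a P\'olya urn, so $|B|/t$ converges to a $\mathrm{Beta}(1+\theta,1)$ variable. Thus $\P(\mathcal E)\ge c$ for all $t\ge t_0(L)$, where $c$ does not depend on $L$ and $t_0=t_0(L)\ge2$.

Condition on $\mathcal E$, the label set of $B$, the tree outside $B$ and the second point. Then $\Gamma_t'$ is fixed, while $B$ is a copy of $T_{|B|}$ in which the first point is chosen by the growth rule. So $I_1,\dots,I_{|B|-1}$ are still independent with means $q_s$, and the other $I_s$ are fixed. It follows that
\[
\E\Var(\Gamma_t\mid T_t)=\tfrac12\E(\Gamma_t-\Gamma'_t)^2\ge c\sum_{s\le L}q_s\delta_t(s)^2\ge c\sum_{s\le L}e_t(s)\qquad(t\ge t_0).
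\]

Now stop $M^v$ when $s_v$ first exceeds $L$. On the event $s_v(n)\le L$, this does not change its final value. Write $P_{v,n}(k)=\P(s_v(n)=k)$. By \eqref{eq:mart}, \eqref{eq:incr} and the orthogonality of the increments of each stopped martingale,
\begin{align*}
\Var S_n(h)&\ge c\sum_{v=t_0}^n\sum_{k\le L}P_{v,n}(k)(h(k)-h_v(1))^2\\
&\ge\frac c4\sum_{v=t_0}^n\sum_{k,l\le L}P_{v,n}(k)P_{v,n}(l)(h(k)-h(l))^2 .
\end{align*}
In terms of rising factorials, the urn probabilities satisfy
\[
P_{v,n}(k)=\binom{n-v}{k-1}\frac{(1+\theta)^{\overline{k-1}}(v-1)^{\overline{n-v-k+1}}}{(v+\theta)^{\overline{n-v}}}\longrightarrow P_x(k):=\binom{k-1+\theta}{k-1}x^{1+\theta}(1-x)^{k-1}
\]
as $n\to\infty$ with $v/n\to x\in(0,1)$. Applying Fatou's lemma and then letting $L\to\infty$, we get
\[
\liminf_{n\to\infty}\frac{\Var S_n(h)}n\ge c\sum_{k,l\ge1}(h(k)-h(l))^2\int_0^1P_x(k)P_x(l)\,dx.
\]
If $2^j\le k<2^{j+2}$ and $2^{-j-2}\le x\le2^{-j-1}$, then $P_x(k)\ge c2^{-j}$. The right side is therefore at least $c\sum_{j\ge0}2^{-j}\Delta_j^2$, where $\Delta_j$ is the root mean square of $h(k)-h(l)$ over $2^j\le k<2^{j+1}\le l<2^{j+2}$.

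Let $m_j$ be the root mean square of $h(k)-h(1)$ over $2^j\le k<2^{j+1}$. Then $m_0=0$ and $m_{j+1}\le m_j+\Delta_j$, so
\[
2^{-j/2}m_j\le\sum_{i<j}2^{-(j-i)/2}\,2^{-i/2}\Delta_i .
\]
Young's convolution inequality gives $\sum_j2^{-j}m_j^2\le C\sum_j2^{-j}\Delta_j^2$, and \eqref{eq:size-low} follows.
\end{proof}

\subsection{Centred toll functions: the upper bound}

\begin{prop}\label{prop:upper}
If $f$ is centred, then $\Var S_n(f)\le CnN(f)^2$ for all $n$.
\end{prop}

Write $Y_k=f(T_k)$ and $S_k=S_k(f)$. The difficulty is that nothing is known about the dependence between $Y_k$ and $S_k$. We remove it by comparing the tolls with conditionally independent ones.

Define numbers $A_k$ and bounded variables $r_k,\eta_k\ge0$ recursively by
\[
A_k=\sum_{l<k}\pi_l\,\E\eta_l,\qquad r_k=|S_k|+|Y_k|+\sqrt{(k+\theta)A_k},
\]
and the following rule. Given $T_k$, the variable $\eta_k$ equals $100r_k^2$ with probability $|Y_k|/r_k$ (read as $0$ if $r_k=0$), and it equals $0$ otherwise. Thus
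\begin{equation}\label{eq:eta}
\E\eta_k=100\,\E(|Y_k|r_k).
\end{equation}
Take a new copy of $T_k$. Given this tree, assign independent variables $\eta^{(v)}$ to its non-root vertices, where $\eta^{(v)}$ has the unconditional law of $\eta_l$ if the fringe subtree at $v$ has size $l$. Put $\Lambda_k=\sum_v\eta^{(v)}$. By Lemma~\ref{lem:mean}, $\E\Lambda_k=(k+\theta)A_k$.

\begin{lemma}\label{lem:cx}
For every $k$, with $\Lambda_k$, $\eta_k$ and $Z$ independent,
\[
S_k\cx\sqrt{\Lambda_k}\,Z\qquad\text{and}\qquad F(T_k)\cx\sqrt{\Lambda_k+\eta_k}\,Z.
\]
\end{lemma}

\begin{proof}
We use induction on $k$. Given the branch sizes, $S_k$ is a sum of independent copies of the variables $F(T_{|B_j|})$. Likewise, $\Lambda_k$ is a sum of independent copies of the variables $\Lambda_{|B_j|}+\eta_{|B_j|}$. Variances of independent normal variables add, so the first relation follows from the second one for smaller sizes. For $k=1$ both sums are empty.

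To deduce the second relation, fix $t\ge0$. Both $S_k$ and $S_k+Y_k$ are at most $r_k$, so
\begin{equation}\label{eq:step}
\E(S_k+Y_k-t)_+\le\E(S_k-t)_++\E\big[|Y_k|;\,r_k>t\big].
\end{equation}
Let $\varphi$ be the standard normal density. Since $\frac{d}{ds}\E(sZ-t)_+=\varphi(t/s)$,
\begin{equation}\label{eq:gain}
\E\big(\sqrt{\Lambda_k+\eta_k}\,Z-t\big)_+-\E\big(\sqrt{\Lambda_k}\,Z-t\big)_+=\E\int_{\sqrt{\Lambda_k}}^{\sqrt{\Lambda_k+\eta_k}}\varphi(t/s)\,ds .
\end{equation}
The event $\Lambda_k\le2(k+\theta)A_k$ has probability at least $1/2$, is independent of $(r_k,\eta_k)$, and implies $\Lambda_k\le2r_k^2$. If it occurs together with $r_k>t$ and $\eta_k=100r_k^2$, then the integral is at least $(10-\sqrt2)\varphi(1)r_k\ge2r_k$. Hence \eqref{eq:gain} is at least $\E[|Y_k|;\,r_k>t]$.

Combined with \eqref{eq:step} and the first relation, this gives the first inequality in \eqref{eq:cx}. The same argument for $-S_k$ and $-Y_k$ gives the other one.
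\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Fix $n$ and put $A=A_n$, which is finite. By Lemma~\ref{lem:cx}, $\Var S_n\le(n+\theta)A$. It therefore suffices to show that $A\le CN(f)^2$, and we may assume that $A>0$.

Let $\eta$ be a mixture that has the law of $\eta_l$ with probability $\pi_l$ for each $l<n$, and is $0$ with the remaining probability. Then $\E\eta=A$. Let $k<n$ and $y\ge2kA$, and put $\Lambda'=\sum_v\min(\eta^{(v)},y)$. We have $\E\Lambda'\le\E\Lambda_k\le y$. Conditioning on the tree, and applying \eqref{eq:size-up} to the conditional mean, gives
\[
\Var\Lambda'\le Ck\,\E\big(\min(\eta,y)^2\big).
\]
If $\Lambda_k>2y$, then either some $\eta^{(v)}$ exceeds $y$, or $\Lambda'-\E\Lambda'>y$. The union bound and Chebyshev's inequality yield
\begin{equation}\label{eq:tail}
\P(\Lambda_k>2y)\le C_1k\,\E\big(\min(\eta/y,1)^2\big)=C_1k\,\P(\eta U^{-1/2}>y),
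\end{equation}
where $U$ is uniform on $(0,1)$ and independent of $\eta$.

Let $\Lambda_k''=\Lambda_k\one\{\Lambda_k>4kA\}$. With $\Lambda''_k$ in place of $\Lambda_k$, the bound \eqref{eq:tail} holds for all $y>0$, since its left side is then constant for $y\le2kA$. Put $R=(2\eta U^{-1/2})^{1/2}Z$. This variable does not depend on $k$, and $\E R^2=4A$. Conditioning on $Z$, we find $\P(\sqrt{\Lambda''_k}\,|Z|>t)\le C_1k\,\P(|R|>t)$ for all $t>0$. This implies
\[
\big(\sqrt{\Lambda_k''}\,Z\big)^*(u)\le R^*\Big(\frac u{C_1k}\Big).
\]
We have $\sqrt{\Lambda_k}\le2\sqrt{kA}+\sqrt{\Lambda''_k}$ and $Z^*(u)\le\sqrt{2\log(e/u)}$. Thus Lemma~\ref{lem:cx} gives
\begin{align*}
\E|Y_kS_k|&\le\langle Y_k,\sqrt{\Lambda_k}\,Z\rangle\\
&\le C\sqrt{kA}\int_0^1f_k^*(u)\sqrt{\log(e/u)}\,du+k\int_0^1f_k^*(ku)R^*(u/C_1)\,du .
\end{align*}
Multiply by $\pi_k$, sum over $k<n$ and use the Cauchy--Schwarz inequality:
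\[
\sum_{k<n}\pi_k\E|Y_kS_k|\le C\sqrt A\,N_2(f)+C\int_0^1\Psi_f(u)R^*(u/C_1)\,du\le C\sqrt A\,\big(N_2(f)+N_3(f)\big).
\]
Finally, \eqref{eq:eta} shows that
\[
A\le100\sum_{k<n}\pi_k\big(\E|Y_kS_k|+\E Y_k^2+\sqrt{2kA}\,\E|Y_k|\big)\le CN(f)^2+C\sqrt A\,N(f).
\]
Hence $A\le CN(f)^2$.
\end{proof}

\subsection{Centred toll functions: the lower bound}

In a uniform family, we define a \emph{monotone rearrangement} $g$ of any toll function $f$ by induction on the size. Suppose that $g$ is known on trees with fewer than $k$ vertices. List the trees of size $k$ in nondecreasing order of $\sum_jG(B_j)$, and assign to them the values of $f$ on trees of size $k$, also in nondecreasing order. Then $g(T_k)$ and $S_k(g)$ are comonotone for every $k$. This choice shows that Proposition~\ref{prop:upper} is sharp.

\begin{prop}\label{prop:lower}
Let $f$ be centred and finitely supported, and let $g$ be a monotone rearrangement of $f$. Then $N(f)\le C\sigma(g)$.
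\end{prop}

\begin{proof}
Put $V_n=\Var G(T_n)$. Since $g$ is centred, $\Var S_n(g)=\E\sum_jV_{|B_j|}$. Comonotonicity gives $V_n\ge\E\sum_jV_{|B_j|}+\E(f(T_n)^2)$. By Lemma~\ref{lem:mean}, it follows that $N_1(f)\le C\sigma(g)$.

Next, let $W_k=\xi_1+\dots+\xi_k$, where the $\xi_i$ are independent copies of a symmetric variable $\xi$ with $\E\xi^2=1$. Put $x_n=\rho(G(T_n),W_n)$. Comonotonicity gives
\[
x_n=\rho(S_n(g),W_n)+\rho(f(T_n),W_n).
\]
Given the branch sizes, couple each $G(B_j)$ optimally with a copy of $W_{|B_j|}$, independently for different $j$. The sum of these copies and one further independent step has the law of $W_n$. All the variables are centred, so this coupling shows that $\rho(S_n(g),W_n)\ge\E\sum_jx_{|B_j|}$. On the other hand, $x_n\le\sqrt{nV_n}$. Applying Lemma~\ref{lem:mean} and letting $n\to\infty$, we obtain $\sum_k\pi_k\rho(f(T_k),W_k)\le\sigma(g)$. By Lemma~\ref{lem:sym},
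\begin{equation}\label{eq:walk}
\sum_{k\ge1}k^{-2}\langle f(T_k),W_k\rangle\le C\sigma(g).
\end{equation}

We use this for two choices of $\xi$. First let $\xi$ be normal, so that $W_k^*=\sqrt k\,Z^*$. Since $\sqrt{\log(e/u)}\le C(1+Z^*(u))$ and $\E|f(T_k)|\le C\langle f(T_k),Z\rangle$, we get $N_2(f)\le C\sigma(g)$.

For general $\xi$, L\'evy's inequality for symmetric summands gives
\[
\P(|W_k|>t)\ge\tfrac12\P\big(\max_{i\le k}|\xi_i|>t\big)\ge\tfrac14\min\big(k\,\P(|\xi|>t),1\big).
\]
Thus $W_k^*(u)\ge\xi^*(4u/k)$ for $u<1/4$, and
\[
\langle f(T_k),W_k\rangle\ge\frac k4\int_0^{1/k}f_k^*(ku/4)\,\xi^*(u)\,du\ge\frac k4\int_0^1f_k^*(ku)\,\xi^*(u)\,du .
\]
So \eqref{eq:walk} implies $\int_0^1\Psi_f\,\xi^*\le C\sigma(g)$. The function $\Psi_f$ is bounded and nonincreasing. Unless $N_3(f)=0$, we may therefore choose $\xi$ with $\xi^*=\Psi_f/N_3(f)$. This gives $N_3(f)\le C\sigma(g)$.
\end{proof}

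\section{The central limit theorem}

\subsection{Sufficiency of the conditions}

\begin{prop}\label{prop:clt}
In each family, if $f$ satisfies (D1)--(D3), then $\sigma=\lim_{K\to\infty}\sigma(f_{\le K})$ exists and is finite, and
\[
\E S_n(f)=\mu n+o(\sqrt n),\qquad\Var S_n(f)=\sigma^2n+o(n),\qquad\frac{S_n(f)-\mu n}{\sqrt n}\dto\mathcal N(0,\sigma^2).
\]
\end{prop}

\begin{proof}
The mean was found in \eqref{eq:mean2}. Applying \eqref{eq:size-up} and Proposition~\ref{prop:upper} to the two parts of $f-f_{\le K}$ gives
\[
\Var\big(S_n(f)-F_{\le K}(T_n)\big)\le Cn\,N(f-f_{\le K})^2\qquad(n>K).
\]
By dominated convergence, $N(f-f_{\le K})\to0$ as $K\to\infty$. Lemma~\ref{lem:finite} now shows that $\sigma(f_{\le K})$ is a Cauchy sequence and that $\Var S_n(f)/n$ tends to the square of its limit. The normal limit follows from Lemma~\ref{lem:finite} and the usual approximation theorem \cite[Theorem 3.2]{Bil}.
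\end{proof}

Since $F(T_n)=S_n(f)+f(T_n)$, adding (D4) yields the limit law in part (a) of both theorems. If $\E(f(T_n)^2)=o(n)$, the two moment estimates carry over from $S_n(f)$ to $F(T_n)$.

Conversely, suppose that the moment estimates hold for $F(T_n)$. Then $(F(T_n)-\mu n)^2/n$ and $(S_n(f)-\mu n)^2/n$ converge in distribution together with their means, so both are uniformly integrable. Hence so is $f(T_n)^2/n$, and (D4) gives $\E(f(T_n)^2)=o(n)$. This completes part (a).

\subsection{Necessity of the conditions}\label{sec:nec}

Consider a uniform family, and assume the hypothesis of part (b).

\medskip\noindent\emph{Step 1: the centred part.} We argue as in the uniform boundedness principle. The set of rearrangements of $f$ is a countable product, with one factor for each size. With the product of the discrete topologies, it is completely metrisable.

For a positive integer $M$, let $\mathcal R_M$ be the set of rearrangements $g$ with the following property: for every $n$, some interval of length $M\sqrt n$ contains $G(T_n)$ with probability at least $3/4$. This set is closed, because the law of $G(T_n)$ depends only on the first $n$ factors. By hypothesis, every rearrangement lies in some $\mathcal R_M$. Baire's theorem provides $M$, $K_0$ and a rearrangement $g_0$ such that $\mathcal R_M$ contains all rearrangements that agree with $g_0$ on sizes up to $K_0$.

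Fix $K>K_0$, and let $g,g'$ be rearrangements that agree with $g_0$ on all sizes outside $(K_0,K]$. Then $g-g'$ has finite support. Moreover, $G(T_n)-G'(T_n)$ lies in an interval of length $2M\sqrt n$ with probability at least $1/2$. By Lemma~\ref{lem:finite},
\begin{equation}\label{eq:baire}
\sigma(g-g')\le 4M/\sqrt{2\pi}\le2M .
\end{equation}
Let $f_K(T)=\tilde f(T)\one\{K_0<|T|\le K\}$, and let $g_K$ be a monotone rearrangement of $f_K$. Choose $g=\bar f+g_K$ on the sizes in $(K_0,K]$. The average of $g-g'$ over all admissible $g'$ is $g_K$. Since $\sigma(\cdot)$ is a seminorm, \eqref{eq:baire} gives $\sigma(g_K)\le2M$.

By Proposition~\ref{prop:lower}, $N(f_K)\le CM$. Letting $K\to\infty$, we obtain $N(\tilde f)<\infty$. This proves (D2), (D3) and
\begin{equation}\label{eq:varsum}
\sum_{k\ge1}k^{-2}\Var f(T_k)<\infty .
\end{equation}

\medskip\noindent\emph{Step 2: the mean part.} Let $H$ be the additive functional with toll $\bar f$, so that
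\[
H(T_n)=F(T_n)-S_n(\tilde f)-\tilde f(T_n).
\]
By Proposition~\ref{prop:upper}, $\Var S_n(\tilde f)=O(n)$. By \eqref{eq:varsum}, $\Var f(T_n)=o(n)$ along a subsequence. Applying the hypothesis to $f$ itself, we find $M'$ such that, for infinitely many $n$, some interval of length $M'\sqrt n$ contains $H(T_n)$ with probability at least $1/2$.

Put $V_n=\Var H(T_n)$, and let $\beta_n\ge0$ be the variance of the conditional mean of $H(T_n)$ given the branch sizes. Then $V_n=\E\sum_jV_{|B_j|}+\beta_n$.

Fix $K$. Given $\mathcal G_K$, the variable $H(T_n)$ is a constant plus the sum of the independent, uniformly bounded variables $H(\tau_i)$. Its conditional variance is $\Sigma_n=\sum_iV_{|\tau_i|}$. By \eqref{eq:cut}, \eqref{eq:mean} and Lemma~\ref{lem:finite},
\[
\Sigma_n/n\to b_K:=\sum_{k\le K}\pi_k\beta_k\qquad\text{in probability}.
\]
If $b_K>0$, we apply the Berry--Esseen theorem conditionally on $\mathcal G_K$. It shows that any interval of length $M'\sqrt n$ contains $H(T_n)$ with probability at most $M'/\sqrt{2\pi b_K}+o(1)$. Hence $b_K\le M'^2$ for all $K$, and $\sum_k\pi_k\beta_k<\infty$.

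In particular, $\liminf\beta_n/n=0$, and \eqref{eq:transfer} gives $\liminf V_n/n<\infty$. Now \eqref{eq:size-low} yields $\sum_kk^{-2}(\E f(T_k))^2<\infty$. Together with \eqref{eq:varsum}, this is (D1).

\medskip\noindent\emph{Step 3: the toll of the root.} Let $g$ be a monotone rearrangement of $f$. It satisfies (D1)--(D3), so $(S_n(g)-\mu n)/\sqrt n$ tends to some law $\mathcal N(0,\sigma_g^2)$ by Proposition~\ref{prop:clt}. By (D1), $\E(f(T_n)^2)=o(n)$ along a subsequence. Along this subsequence, $(G(T_n)-\mu n)/\sqrt n$ has the same limit. The hypothesis then forces $\mu_g=\mu$, and the convergence holds along the full sequence.

The limit law has a continuous quantile function, so the quantile functions of both sequences converge to it at every $u\in(0,1)$. By comonotonicity,
\[
Q_{f(T_n)}(u)=Q_{G(T_n)}(u)-Q_{S_n(g)}(u)=o(\sqrt n).
\]
This is (D4). The proof of Theorem~\ref{thm:main} is complete, as is that of Theorem~\ref{thm:gport} for recursive trees and PORTs.

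\subsection{Necessity for arbitrary GPORTs}

We check that the argument applies to marked trees. The branching property still holds, and the tolls involved are almost surely bounded on trees of each size. Hence Lemma~\ref{lem:mean} and Proposition~\ref{prop:upper} remain valid with the same proofs. Three further points are needed.

First, Lemma~\ref{lem:finite} extends to a bounded marked toll function $g$ that vanishes on sizes above $K$. Write $m_k$ and $V_k$ for the mean and variance of $G(T_k)$. Then
\[
G(T_n)=\sum_im_{|\tau_i|}+\sum_i\big(G(\tau_i)-m_{|\tau_i|}\big).
\]
The first sum is $\mathcal G_K$-measurable, and Lemma~\ref{lem:finite} applies to it by \eqref{eq:cut}. Given $\mathcal G_K$, the second sum has independent, centred, bounded terms and variance $\sum_iV_{|\tau_i|}$. Divided by $n$, this variance converges in $L^2$ to a constant, again by \eqref{eq:cut}. So the second sum, divided by $\sqrt n$, has a normal limit and is asymptotically independent of the first. The two sums are also uncorrelated. This proves the extension, and Proposition~\ref{prop:clt} follows for marked tolls as before.

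Second, monotone rearrangements exist and need only the marks $U_v$. The mark $U_o$ of the root $o$ is independent of $S_k(g)$. If $\Phi$ is the distribution function of $S_k(g)$, then
\[
U=(1-U_o)\Phi(S_k(g)-)+U_o\Phi(S_k(g))
\]
is uniform, and $S_k(g)=Q_{S_k(g)}(U)$ almost surely. We set $g(T_k)=Q_{f(T_k)}(U)$. Proposition~\ref{prop:lower} holds for this $g$ with the same proof.

Third, the averaging in Step 1 is replaced by a single choice. Take $g'(T)=Q_{f(T_{|T|})}(U'_o)$ on the sizes in $(K_0,K]$. Given the tree and the marks $U_v$, the conditional mean of $G(T_n)-G'(T_n)$ is the additive functional of $g_K$. Hence $\sigma(g_K)\le\sigma(g-g')\le2M$.

The rest of Section~\ref{sec:nec} is unchanged, and Theorem~\ref{thm:gport} is proved.

\section{Some applications}\label{sec:app}

\subsection{Bounded toll functions}

By Remark~\ref{rem:HJ}, every bounded toll function satisfies the central limit theorem, with convergence of mean and variance, in all our families. No decay is required. One example is the independence number, whose toll function takes the values $0$ and $1$. For binary search trees and recursive trees, it was treated in \cite{FHMN}.

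\subsection{Functions of the subtree sizes}

A toll function $h(|T|)$ is its own only rearrangement, so here our theorems give a criterion for the individual functional. In each family, $(F(T_n)-\mu n)/\sqrt n$ converges in distribution for some $\mu$ if and only if
\[
\sum_{k\ge1}\frac{h(k)^2}{k^2}<\infty\qquad\text{and}\qquad h(n)=o(\sqrt n).
\]
The limit is then normal. By \eqref{eq:size-low}, it is nondegenerate unless $h$ is constant. For binary search trees and recursive trees, sufficiency follows from \cite{HJ}; see \cite{HN,FK} for earlier results on search trees.

The choice $h(k)=\sqrt{k/\log(k+1)}$ violates only (D1). The choice $h(k)=\sqrt k$ at powers of $2$, and $h(k)=0$ elsewhere, violates only (D4).

\subsection{Toll functions near the threshold}

Consider $d$-ary increasing trees. On trees of large size $k$, let $f$ equal $c_k>0$ on a set of probability $p_k\le1/2$, and let $f$ vanish elsewhere. Then $f_k^*$ equals $c_k(1-p_k)$ on $(0,p_k)$ and $c_kp_k$ on $[p_k,1)$. The integral in (D2) is therefore of order $c_kp_k\sqrt{\log(e/p_k)}$.

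\emph{Condition (D2) cannot be omitted.} Take $p_k\to1/2$ and $c_k=\sqrt k/\log k$. Then $\Psi_f(u)=O(u^{-1/2}/\log(e/u))$, and only (D2) fails. Hence there is a toll function of order $O(\sqrt{|T|}/\log|T|)$ for which the conclusion of Theorem~\ref{thm:main}(a) is false. In particular, one cannot take $\varepsilon=0$ in Remark~\ref{rem:HJ}.

\emph{Condition (D3) cannot be omitted.} Let $K_j=2^{2^j}$. For large $j$ and $K_j\le k<K_j^2$, take $c_k=2^{-j}K_j^2$ and $kK_j^{-4}\le p_k\le2kK_j^{-4}$. This is possible because there are at least $k!$ trees of size $k$. Then $\E(f(T_k)^2)\le2\cdot4^{-j}k$, which gives (D1) and (D4). Since $p_k\le2/k$, the integral in (D2) is $O(\sqrt{\log k})$, so (D2) holds too. However, for $u<K_j^{-4}$,
\[
\Psi_f(u)\ge\frac12\sum_{K_j\le k<K_j^2}\frac{c_k}{k}\ge\frac{\log2}{2}K_j^2 .
\]
The integral of $\Psi_f^2$ over $(0,K_j^{-4})$ thus stays bounded away from $0$, and (D3) fails.

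\emph{The conditions \eqref{eq:HJ} are not necessary.} Let $d=2$ and $\gamma>0$. Put $f(T)=|T|/\log^\gamma|T|$ if the root has exactly one child, and $f(T)=0$ otherwise. Here $p_k=2/k$, so $\Var f(T_k)\sim2k/\log^{2\gamma}k$, and \eqref{eq:HJ} requires $\gamma>1$. On the other hand, (D2) and (D4) always hold, and
\[
\Psi_f(u)=O\Big(\sum_{2\le k<\sqrt{2/u}}\frac1{\log^{\gamma}k}+\log(e/u)\Big)=O\Big(\frac{u^{-1/2}}{\log^{\gamma}(e/u)}\Big).
\]
So Theorem~\ref{thm:main} applies, with convergence of mean and variance, for every $\gamma>1/2$.

\subsection{The automorphism group of a GPORT}

Let $F(T)$ be the logarithm of the number of automorphisms of $T$, regarded as an unlabelled, unordered rooted tree. This was a principal example in \cite{RW16} for $d$-ary increasing trees. For GPORTs the toll function is unbounded, so \eqref{eq:RW} fails. It does satisfy $0\le f(T_n)\le\log (D_n!)\le D_n\log n$, where $D_n$ is the root degree. The growth rule gives
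\[
\E(D_{n+1}+\alpha)^{\overline3}=\Big(1+\frac3{(\alpha+1)n-1}\Big)\E(D_n+\alpha)^{\overline3}.
\]
Hence $\E D_n^3=O(n^{3/(\alpha+1)})$, and $\E(f(T_n)^2)=O(n^{2/(\alpha+1)}\log^2n)$. By Theorem~\ref{thm:gport} and Remark~\ref{rem:HJ}, for every $\alpha>1$ there are constants $\mu$ and $\sigma\ge0$ such that
\[
\frac{\log|\mathrm{Aut}(T_n)|-\mu n}{\sqrt n}\dto\mathcal N(0,\sigma^2),
\]
with convergence of the first two moments.

\end{document}
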